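\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\Proof}{\noindent{\em Proof.} }
\newcommand{\QED}{\par\hfill$\square$\par\medskip}

\title{Time-Periodic Vibrations of an Undamped\\ Nonlinearly Elastic Bar under Arbitrary Loads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the quasilinear wave equation $y_{tt}-\sigma(y_x)_x=f$ for an elastic bar with one end fixed and the other free. The stress $\sigma$ is odd and hardening, the model case being $\sigma(v)=v+v^3$, and there is {\em no damping} in the interior or at the boundary. We show that every bounded time-periodic load, of any size and any period, admits a time-periodic entropy solution. Moreover, all bounded entropy solutions eventually enter a ball of $L^\infty$ whose radius depends on the load only through $\|f\|_\infty$. Hence shocks alone prevent resonance. For small loads the radius is of order $\|f\|_\infty^{1/3}$, and this order is attained at the fundamental frequency of the bar. The main obstacle is that the large-amplitude limit of the equation has undamped vibrations of every size. The dissipation is recovered from a combination of exponential Lax entropies that keeps its sign across the inflection point of $\sigma$.
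\end{abstract}

\tableofcontents

\section*{Introduction}
A linearly elastic bar that is shaken at one of its natural frequencies has, in general, no periodic motion, and its amplitude grows without bound. If the stress depends nonlinearly on the strain the situation is less clear. Waves then steepen into shocks \cite{Lax64,MM}, and shocks dissipate energy even though the model contains no damping term. That this loss can balance a periodic supply of energy has been the basis of many asymptotic studies since the work of {\sc Chester} \cite{Ch} on gas columns. When the leading nonlinear effect is cubic, these studies predict a resonant response proportional to the cube root of the forcing; see {\sc Collins} \cite{Co} and {\sc Seymour} and {\sc Mortell} \cite{SM}. They are formal, and limited to small amplitudes.

The rigorous theory of forced vibrations is well developed for {\em semilinear} wave equations \cite{Br}. For quasilinear ones, {\sc Rabinowitz} \cite{Ra} constructed small smooth periodic solutions, and {\sc Feireisl} \cite{Fe} obtained periodic weak solutions for large data. Both results require a friction term in the equation. Without friction, small periodic solutions are known for the nonlocal Kirchhoff equation at nonresonant frequencies \cite{Ba}. Periodic solutions with shocks have been studied for scalar conservation laws \cite{Tak} and, for small forces, for isentropic gas dynamics \cite{Ts}. As for the unforced problem, space-periodic entropy solutions of the equations of elasticity are known to decay to their mean \cite{CF}, but that result gives neither a rate nor a pointwise bound. The results on decay and regularity for $2\times2$ systems in \cite{GL,AMT,Tal} assume genuine nonlinearity, which fails for every odd stress.

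We are thus led to the following question, which, to our knowledge, has remained open: does an {\em undamped} nonlinearly elastic bar admit a $T$-periodic motion for every $T$-periodic load, whatever the period and the size of the load?

We show that it does, for a bar with one fixed and one free end and a class of odd hardening laws that includes $\sigma(v)=v+v^3$; see Theorem \ref{T1}. The amplitude is bounded independently of $T$, and it obeys the cube-root law when the load is small. These bounds come from Theorem \ref{T2}, which applies to {\em every} bounded entropy solution and does not require the load to be periodic.

The natural plan is to show that large motions lose more energy than the load can supply, and then to look for a fixed point of the period map. One would normally prove the first point by rescaling, since at large amplitude the load becomes negligible. Here this fails. The rescaled limit of $v+v^3$ is $v^3$, and the equation $y_{tt}=(y_x^3)_x$ has separable solutions of every amplitude that vibrate forever without loss; see Remark \ref{R3}. Dissipation at large amplitude must therefore come from the range of bounded strains, which disappears under rescaling. This is also the range where genuine nonlinearity is lost.

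We proceed as follows. The size of a solution is measured by the exponential entropies of {\sc Lax} \cite{Lax71}, which are sensitive only to the top of the waves. To each pair of entropies we attach a quadratic cross term, whose time derivative is a Wronskian of the two. This is the interaction functional of {\sc Varadhan} and {\sc Bony} (see \cite{Tar}), used for scalar conservation laws by {\sc Golse} and {\sc Perthame} \cite{GP}. As in {\sc DiPerna}'s reduction of Young measures \cite{Di}, we compare entropies with exponents of opposite sign; here the boundary conditions make the nonlocal terms cancel exactly. The new algebraic fact is that a certain difference of two Wronskians is positive, after symmetrization, on the {\em whole} state space (Lemma \ref{Lpos}). It yields a dissipation estimate that is uniform in the amplitude (Lemma \ref{Lkey}).

Two further cross terms then show that large solutions decay faster than the load can make them grow (Lemma \ref{Lhalf}). The second of them is a weighted form of the displacement multiplier, a standard way of recovering missing dissipation \cite{Ha}. A Moser iteration converts the result into a pointwise bound; related iterations for conservation laws appear in \cite{Si,Go}. Finally, we apply Schauder's theorem to the period map of a regularized problem. Such a fixed point argument is combined with the displacement multiplier in \cite{BG}, for an undamped oscillator in a viscous liquid. In our case the estimates are proved only for the inviscid equation. We therefore truncate the viscous period map and show that the truncation disappears in the limit.

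We should point out the limits of the method. The oddness of $\sigma$ and the free end are both used, through a reflection. A bar with two fixed ends is covered when the load is symmetric about its midpoint. For two fixed ends and a general load, the question is not settled here.

The paper is organized as follows. Section 1 contains the formulation of the problem. In Section 2 we rewrite it on a circle, construct the entropies and collect two general tools. The main results are stated in Subsection 3.2. The estimates for entropy solutions are proved in Subsections 3.3 and 3.4, and the periodic solution is constructed in Subsections 3.5 and 3.6.

\section{Formulation of the Problem}
Let $y=y(t,x)$ be the displacement of a bar of length $L$ and unit density, fixed at $x=0$, free at $x=L$, and subject to a load $f$. Its motion is governed by
\begin{equation}\label{P}
\left\{\begin{array}{ll}
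y_{tt}-\sigma(y_x)_x=f(t,x)\,, & 0<x<L\,,\\[1mm]
y(t,0)=0\,,\qquad \sigma(y_x(t,L))=0\,.
\end{array}\right.
\end{equation}
The case $f=-\ddot h(t)$ describes, in the frame of its base, a bar whose base undergoes the displacement $h(t)$. Dividing $t$, $x$ and $y$ by $4L$ leaves $\sigma$ unchanged and multiplies $f$ by $4L$. We therefore take $L=\frac14$.

We assume that
\begin{equation}\label{A1}
\sigma\in C^\infty(\R)\ \mbox{is odd}\,,\qquad \sigma'>0\,,\qquad \sigma''(v)>0\ \ \mbox{for } v>0\,,
\end{equation}
and we set
$$
c(v):=\sqrt{\sigma'(v)}\,,\qquad c_0:=c(0)\,,\qquad s=g(v):=\int_0^vc(\xi)\dd\xi\,,\qquad b(s):=\frac{\sigma''(v)}{4\,c(v)^3}\,.
$$
Since $c\ge c_0$, the map $g$ is a diffeomorphism of $\R$, and $b$ is a smooth odd function of $s$. Our second assumption is that, for some $K\ge1$,
\begin{equation}\label{A2}
b(s)\ge\frac1K\,\frac{s}{1+s^2}\,,\qquad |b(s)|+|b'(s)|+|b''(s)|\le\frac K{1+s}\,,\qquad\mbox{for all } s\ge0\,.
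\end{equation}
Near the origin, \eqref{A2} just says that $\sigma'''(0)>0$. At infinity it says that the material keeps stiffening at a regular rate. Both assumptions hold for every odd polynomial with nonnegative coefficients whose linear and cubic coefficients are positive. Indeed, if $p$ is the degree, then $s$ and $1/b$ both grow like $v^{(p+1)/2}$, and differentiation improves the decay of $b$. They also hold for $\sigma(v)=\sinh v$ and $\sigma(v)=v\,\ee^{v^2}$.

Our objective is to prove that, for every $T>0$ and every bounded $T$-periodic $f$, problem \eqref{P} has a $T$-periodic solution satisfying the entropy conditions.

\section{Preliminaries}
\subsection{Notation and Reformulation of the Problem on a Circle}
We write $U=(u,v):=(y_t,y_x)$. With $s=g(v)$, we set
$$
w:=u+s\,,\qquad \rho:=|u|+|s|\,,\qquad \omega:=\frac1{1+|s|}\,.
$$
Thus $w$ is a Riemann invariant, and the convex function $\rho=\rho(U)$ measures the amplitude. By $C$ we denote positive constants that depend only on $\sigma$, and $A\asymp B$ means $C^{-1}B\le A\le CB$. Since ${\rm d}(\log c)/{\rm d}s=2b$, assumption \eqref{A2} gives
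\begin{equation}\label{cb}
c_0(1+s^2)^{1/K}\le c\le c_0(1+|s|)^{2K}\,,\qquad c_0|v|\le|s|\le c\,|v|\,,\qquad \lim_{s\to\infty}\frac{g^{-1}(s)}s=0\,.
\end{equation}

Let $\T:=\R/\mathbb Z$. We extend $y$ and $f$ to $x\in\T$ so that they are odd about $x=0$ and even about $x=\frac14$. Then \eqref{P} becomes
\begin{equation}\label{S}
v_t-u_x=0\,,\qquad u_t-\sigma(v)_x=f\,,\qquad x\in\T\,,
\end{equation}
where $U(t,\cdot)$ is {\em symmetric}, by which we mean that
\begin{equation}\label{sym}
U(-x)=(-u(x),v(x))\,,\qquad U(\tfrac12-x)=(u(x),-v(x))\,.
\end{equation}
In particular, $U(x+\frac12)=-U(x)$. For a function $G$ on $\R^2$, let $\langle G\rangle(u,v)$ be the average of its values at the four points $(\pm u,\pm v)$. For symmetric $U$ we then have
\begin{equation}\label{avg}
\int_\T G(U)\dd x=\int_\T\langle G\rangle(U)\dd x\,.
\end{equation}

An {\em entropy pair} is a pair $(\eta,q)$ of smooth functions on $\R^2$ such that
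\begin{equation}\label{pair}
q_u=-\eta_v\,,\qquad q_v=-c^2\eta_u\,.
\end{equation}
The Wronskian of two pairs is denoted by
$$
[\eta_1,\eta_2]:=\eta_1q_2-\eta_2q_1\,.
$$

\subsection{Exponential Entropies and Their Wronskians}
We begin by writing Lax's entropies in a form in which convexity is easy to check.

\begin{lemma}\label{Lent}
Let $k\in\R$, and let $(P(s),N(s))$ solve
\begin{equation}\label{PN}
P'=kP+bN\,,\qquad N'=-kN+bP\,.
\end{equation}
Then the following properties hold.
\begin{itemize}
\item[\rm(a)] $\eta:=\ee^{ku}c^{-1/2}(P+N)$ and $q:=-\ee^{ku}c^{1/2}(P-N)$ form an entropy pair.
\item[\rm(b)] If $P(0)\ge0$ and $N(0)\ge0$, then $\eta$ is convex.
\item[\rm(c)] For two such pairs, $[\eta_1,\eta_2]=2\,\ee^{(k_1+k_2)u}(P_1N_2-P_2N_1)$.
\end{itemize}
\end{lemma}
\Proof We have $\partial_v=c\,\partial_s$ and $\partial_sc^{\pm1/2}=\pm b\,c^{\pm1/2}$. Hence
$$
\eta_v=k\,\ee^{ku}c^{1/2}(P-N)\,,\qquad q_v=-k\,\ee^{ku}c^{3/2}(P+N)\,,
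$$
which proves (a). The Hessian form of $\eta$ in the direction $(\alpha,\beta)$ equals
$$
k^2\ee^{ku}c^{-1/2}\big(P\,(\alpha+c\beta)^2+N\,(\alpha-c\beta)^2\big)\,.
$$
Since $b$ has the sign of $s$, system \eqref{PN} has nonnegative off-diagonal coefficients when written in the variable $|s|$ on either half-line. Thus $P$ and $N$ are nonnegative on $\R$ if they are so at $s=0$, and (b) follows. Property (c) is obtained by expanding the products.\QED

We next select the solutions of \eqref{PN} that depend essentially on $w$ alone.

\begin{lemma}\label{Lric}
For every $k\ge2K$, system \eqref{PN} has a solution of the form $P_k=\ee^{ks}\theta_k(s)$, $N_k=m_k(s)P_k$, with $\theta_k(0)=1$ and, for all $s\in\R$,
\begin{equation}\label{mk}
|m_k|\le\frac{K\omega}k\le\frac12\,,\qquad |\log\theta_k|\le\frac{K^2}k\,,\qquad
\Big|m_k-\frac b{2k}+\frac{b'}{4k^2}\Big|\le\frac{C\omega}{k^3}\,.
\end{equation}
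\end{lemma}
\Proof Consider the integral equation
\begin{equation}\label{ie}
m(s)=\int_0^\infty\ee^{-2kr}\,b(s-r)\big(1-m(s-r)^2\big)\dd r
\end{equation}
in the closed unit ball of the space of bounded continuous functions. Since $\omega(s-r)\le(1+r)\,\omega(s)$, its right-hand side is bounded by $K\omega(s)/k$. As a function of $m$, it has Lipschitz constant at most $K/k\le\frac12$. Hence \eqref{ie} has a solution $m_k$, which obeys the first bound in \eqref{mk} and satisfies
$$
m_k'=-2km_k+b\,(1-m_k^2)\,.
$$
We set $\theta_k(s):=\exp\int_0^sb\,m_k$. Then \eqref{PN} holds, and the second bound follows from $\int_0^\infty\omega^2\dd s=1$. Finally, the term containing $m^2$ in \eqref{ie} is at most $C\omega/k^3$, while
$$
|b(s-r)-b(s)+r\,b'(s)|\le K\,r^2(1+r)\,\omega(s)\,.
$$
Integrating against $\ee^{-2kr}$ gives the third bound.\QED

From now on, $(\eta_k,q_k)$ denotes the pair associated with $(P_k,N_k)$. By \eqref{mk}, uniformly in $k\ge2K$,
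\begin{equation}\label{size}
\eta_k\asymp c^{-1/2}\ee^{kw}\,,\qquad -q_k\asymp c^{1/2}\ee^{kw}\,.
\end{equation}
We shall also use the reflected pairs
$$
(\eta_k^\flat,q_k^\flat)(u,v):=(\eta_k,-q_k)(u,-v)\,,\qquad (\eta_k^\sharp,q_k^\sharp)(u,v):=(\eta_k,q_k)(-u,-v)\,.
$$
Both are of the type described in Lemma \ref{Lent}. The first has exponent $k$ and $(P,N)(s)=(N_k,P_k)(-s)$. The second has exponent $-k$ and $(P,N)(s)=(P_k,N_k)(-s)$. The entropy $E_k:=\eta_k+\eta_k^\flat$ has $P(0)=N(0)=1+m_k(0)\ge\frac12$, so Lemma \ref{Lent}(b) shows that
\begin{equation}\label{cvx}
E_k\quad\mbox{and}\quad 2E_k\pm\eta_k\quad\mbox{are convex}.
\end{equation}

A single Wronskian $[\eta_k,\eta_l]$ changes sign near $v=0$, where genuine nonlinearity fails. The next result shows how to repair this.

\begin{lemma}\label{Lpos}
There is $\kappa_0\ge2K$, depending only on $\sigma$, such that for all $\kappa\ge\kappa_0$ and at every point of $\R^2$:
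\begin{itemize}
\item[\rm(a)] $\big\langle\,[\eta_\kappa,\eta_{4\kappa}]-6\,[\eta_{2\kappa},\eta_{3\kappa}]\,\big\rangle\ge C^{-1}\kappa^{-2}\,\omega\,\ee^{5\kappa\rho}$\,;
\item[\rm(b)] $\big|[\eta_\kappa,\eta^\sharp_{4\kappa}]\big|+\big|[\eta_{2\kappa},\eta^\sharp_{3\kappa}]\big|\le C\kappa^{-2}c^{-1/2}\ee^{4\kappa\rho}$\,;
\item[\rm(c)] $\big|[\eta_\kappa,\eta^\flat_{4\kappa}]\big|\le C\,\omega\,\ee^{5\kappa\rho}$\,.
\end{itemize}
\end{lemma}
\Proof By Lemma \ref{Lent}(c), $[\eta_k,\eta_l]=-2\,\ee^{(k+l)w}\theta_k\theta_l\,(m_k-m_l)$. From \eqref{mk} we get
$$
m_\kappa-m_{4\kappa}=\frac{3b}{8\kappa}-\frac{15\,b'}{64\kappa^2}+O\Big(\frac\omega{\kappa^3}\Big)\,,\qquad
m_{2\kappa}-m_{3\kappa}=\frac{b}{12\kappa}-\frac{5\,b'}{144\kappa^2}+O\Big(\frac\omega{\kappa^3}\Big)\,,
$$
and all the factors $\theta$ are $1+O(1/\kappa)$. Therefore
$$
G:=[\eta_\kappa,\eta_{4\kappa}]-6\,[\eta_{2\kappa},\eta_{3\kappa}]=\frac{\ee^{5\kappa w}}{4\kappa}\Big(b+\frac{5\,b'}{24\kappa}+e_\kappa(s)\Big)\,,\qquad
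|e_\kappa|\le C_1\Big(\frac{|b|}\kappa+\frac\omega{\kappa^2}\Big)\,,
$$
with $C_1$ depending only on $\sigma$. Since $b$ is odd and $b'$ is even, it follows that
$$
\langle G\rangle\ge\frac{\cosh(5\kappa u)\cosh(5\kappa s)}{4\kappa}\,B\,,\qquad
B:=|b|\tanh(5\kappa|s|)+\frac{5\,b'}{24\kappa}-\frac{C_1|b|}\kappa-\frac{C_1\omega}{\kappa^2}\,.
$$
By \eqref{A2}, $b'(0)\ge1/K$. We may thus fix $s_0>0$ such that $b'\ge1/(2K)$ and $C_1|b|\le1/(24K)$ for $|s|\le s_0$. On this interval
$$
B\ge\frac1{16K\kappa}-\frac{C_1}{\kappa^2}\,.
$$
For $|s|\ge s_0$ the first term of $B$ is at least $C^{-1}\omega$, and the others are $O(\omega/\kappa)$. In both cases $B\ge C^{-1}\omega/\kappa$ when $\kappa$ is large, which proves (a).

Next,
$$
[\eta_k,\eta_l^\sharp]=2\,\ee^{(k-l)w}\theta_k(s)\theta_l(-s)\big(m_l(-s)-m_k(s)\big)\,.
$$
By \eqref{mk} and $|b|\le K|s|$, we have $|m_k|\le Ck^{-2}(1+k|s|)$. The left-hand side of (b) is therefore at most $C\kappa^{-2}(1+\kappa|s|)\,\ee^{3\kappa\rho}$. This proves (b), because $1+\kappa|s|\le2\,\ee^{\kappa|s|/2}$ and $c^{1/2}\le C\ee^{K|s|}\le C\ee^{\kappa|s|/2}$.

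Finally,
$$
\big|[\eta_\kappa,\eta_{4\kappa}^\flat]\big|=2\,\ee^{5\kappa u}\big|P_\kappa(s)P_{4\kappa}(-s)-N_\kappa(s)N_{4\kappa}(-s)\big|\le C\,\ee^{5\kappa u-3\kappa s}\le C\,\ee^{5\kappa\rho-2\kappa|s|}\,,
$$
and (c) follows.\QED

\subsection{An Interaction Inequality and a Compactness Theorem}
The following lemma is the periodic form of the interaction identity mentioned in the introduction \cite{Tar,GP}. A bar denotes the mean over $\T$.

\begin{lemma}\label{Lcross}
Let $J$ be a bounded open interval. For $i=1,2$, let $a_i,j_i\in L^\infty(J\times\T)$ be such that $\nu_i:=\partial_ta_i+\partial_xj_i$ is a finite measure, and set
$$
A_i:=\|a_i\|_{L^\infty(J;L^1(\T))}+|\nu_i|(J\times\T)\,.
$$
Then
$$
\left|\int_J\Big(\int_\T(a_1j_2-a_2j_1)\dd x-\big(\overline{a_1}\;\overline{j_2}-\overline{a_2}\;\overline{j_1}\big)\Big)\dd t\right|\le A_1A_2\,.
$$
\end{lemma}
\Proof Mollification in $(t,x)$ does not increase $A_i$ on a slightly smaller interval, and it converges in $L^2$. We may thus assume that all functions are smooth. Let $\Gamma$ be the $1$-periodic function equal to $\frac12-x$ on $(0,1)$, so that $|\Gamma|\le\frac12$ and $\Gamma'=\delta_0-1$ on $\T$. The cross term
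$$
Q(t):=\int_\T\int_\T\Gamma(x-x')\,a_1(t,x)\,a_2(t,x')\dd x\dd x'
$$
satisfies
$$
Q'+\int_\T(a_1j_2-a_2j_1)\dd x-\big(\overline{a_1}\;\overline{j_2}-\overline{a_2}\;\overline{j_1}\big)
=\int_\T\int_\T\Gamma(x-x')\big(\nu_1(x)a_2(x')+a_1(x)\nu_2(x')\big)\dd x\dd x'\,.
$$
We conclude by integrating over $J$.\QED

We shall also need {\sc DiPerna}'s compactness theorem for the equations of elasticity \cite{Di}, which we state together with {\sc Murat}'s lemma \cite{Mu}; see also \cite[Chapter XVII]{Da}.

\begin{lemma}\label{Ldi}
Let $\sigma$ be smooth, with $\sigma'>0$ and $v\sigma''(v)>0$ for $v\ne0$. Let $\{U^n\}$ be bounded in $L^\infty((0,T)\times\T)$. Suppose that, for every entropy pair, $\partial_t\eta(U^n)+\partial_xq(U^n)$ is the sum of a sequence tending to zero in $H^{-1}$ and a sequence bounded in $L^1$. Then a subsequence of $\{U^n\}$ converges almost everywhere.
\end{lemma}

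\section{Existence of $T$-periodic Entropy Solutions}
\subsection{Definition of Entropy Solutions}
From now on $f$ is measurable and extended to $\T$ as in Subsection 2.1, and $F$ is a positive number such that $|f|\le F$.

\begin{definition}\label{D}\rm
Let $I$ be an open interval. We say that $U$ is an {\em entropy solution} to \eqref{P} in $I$ if
\begin{itemize}
\item[(i)] $U\in L^\infty(I'\times\T)$ for every compact $I'\subset I$\,;
\item[(ii)] $U(t,\cdot)$ is symmetric for a.a.\ $t\in I$\,;
\item[(iii)] for every entropy pair with $\eta$ convex,
\begin{equation}\label{EI}
\partial_t\eta(U)+\partial_xq(U)\le f\,\eta_u(U)\qquad\mbox{in }\mathcal D'(I\times\T)\,.
\end{equation}
\end{itemize}
The solution is {\em $T$-periodic} if $I=\R$ and $U(t+T,\cdot)=U(t,\cdot)$ for a.a.\ $t$.
\end{definition}

\begin{remark}\rm
The choices $\eta=\pm u$ and $\eta=\pm v$ show that $U$ is a weak solution to \eqref{S}. The displacement $y(t,x):=\int_0^xv(t,\xi)\dd\xi$ satisfies $y_t=u$, because $y_t-u$ is both independent of $x$ and odd in $x$. Hence $y$ is locally Lipschitz, vanishes at $x=0$, and is $T$-periodic if $U$ is. By reflecting the test functions one finds
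$$
\int_I\int_0^L\big(y_t\psi_t-\sigma(y_x)\psi_x+f\psi\big)\dd x\dd t=0
$$
for every smooth $\psi$ with compact support in time and $\psi(t,0)=0$. This is the usual weak form of \eqref{P}, including the condition at the free end.
\end{remark}

\subsection{Statement of the Main Theorems and Outline of the Proof}
Our principal result is the following.

\begin{theorem}\label{T1}
Let $\sigma$ satisfy \eqref{A1}--\eqref{A2}, let $T>0$, and let $f$ be $T$-periodic with $|f|\le F$. Then \eqref{P} has at least one $T$-periodic entropy solution. Every such solution satisfies
\begin{equation}\label{main}
|y_t|+|g(y_x)|\le R(F)\qquad\mbox{a.e.},
\end{equation}
where $R(F)$ depends only on $\sigma$ and $F$, and not on $T$. Moreover, $R(F)\le C\,F^{1/3}$ for $F\le1$.
\end{theorem}

Estimate \eqref{main} is a special case of the next theorem, which rules out resonance for all motions.

\begin{theorem}\label{T2}
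Let $\sigma$ satisfy \eqref{A1}--\eqref{A2}. For every $F>0$ there is $R(F)$, with $R(F)\le CF^{1/3}$ for $F\le1$, such that the following holds. If $|f|\le F$ and $U$ is any entropy solution in $(0,\infty)$, then $\rho(U)\le R(F)$ a.e.\ in $(t_*,\infty)\times\T$. The time $t_*$ depends only on $\sigma$, $F$ and the supremum of $\rho(U)$ over $(1,2)\times\T$.
\end{theorem}

\begin{remark}\label{R2}\rm
The exponent $\frac13$ is optimal. Let $T=1/c_0$, the fundamental period of the linearized bar, and put
$$
\psi:=\sin(2\pi x)\cos(2\pi c_0t)\,,\qquad\chi:=c_0\cos(2\pi x)\sin(2\pi c_0t)\,,
$$
so that $\chi_x=\psi_t$ and $\chi_t=c_0^2\psi_x$. Testing the two equations \eqref{S} with $\chi$ and $\psi$, respectively, we find that every $T$-periodic solution satisfies
\begin{equation}\label{res}
\int_0^T\!\!\int_\T f\psi=\int_0^T\!\!\int_\T\big(\sigma(v)-c_0^2v\big)\psi_x\,.
\end{equation}
Take $f=F\psi$ with $F\le1$. By \eqref{main} we have $|\sigma(v)-c_0^2v|\le C|v|^3$, and so \eqref{res} gives $\|v\|_\infty\ge C^{-1}F^{1/3}$. Thus every $T$-periodic entropy solution has amplitude $\asymp F^{1/3}$.
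\end{remark}

\begin{remark}\label{R3}\rm
Conditions on $\sigma$ are needed both at infinity and at the origin.

(a) The law $\sigma(v)=2v-\arctan v$ satisfies \eqref{A1} and $\sigma'''(0)>0$, but $\sigma'$ is bounded. Identity \eqref{res} remains true with $c_0$ replaced throughout by $\sqrt2$, and its right-hand side is then bounded independently of $v$. Hence there is no periodic solution for $T=1/\sqrt2$, $f=F\psi$ and $F$ large.

(b) For $\sigma(v)=v^3$ and $f=0$ there are the well-known separable solutions $y=a(t)Y(x)$. Here $\ddot a+a^3=0$, and $Y\not\equiv0$ minimizes $\int_0^L(\frac14Y'^4-\frac12Y^2)\dd x$ under the condition $Y(0)=0$. They are periodic in time, conserve all entropies and have arbitrary amplitude. Thus Theorem \ref{T2} is false for the leading part of the law $v+v^3$.
\end{remark}

We prove Theorem \ref{T2} first. Its proof is a study of the moments $\int_\T\eta_k(U)\dd x$ over time intervals so short that the load can increase them by at most a fixed factor. On such an interval we derive one basic inequality, and we draw two consequences from it. A certain product of moments is halved whenever it is large, and a bound on one moment gives a pointwise bound shortly afterwards. The same two facts are then applied to the inviscid limit of the fixed points of a truncated period map, and this gives Theorem \ref{T1}.

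\subsection{A Key Lemma on the Dissipation by Shocks}
In this subsection $U$ is an entropy solution in $I$. For $k\ge2K$ we set
$$
H_k(t):=\int_\T\eta_k(U)\dd x=\frac12\int_\T E_k(U)\dd x\,,\qquad \Phi_k(t):=-\int_\T q_k(U)\dd x>0\,.
$$
By \eqref{cvx} and \eqref{EI}, $H_k'\le kFH_k$ in the sense of distributions. We always take the right-continuous representative of $H_k$, so that
\begin{equation}\label{mon}
t\mapsto\ee^{-kFt}H_k(t)\quad\mbox{is nonincreasing}.
\end{equation}
From \eqref{avg}, \eqref{size} and \eqref{cb} we obtain, for a.a.\ $t$,
\begin{equation}\label{Hk}
H_k\asymp\int_\T c^{-1/2}\ee^{k\rho}\dd x\ge C^{-1}\int_\T\ee^{(k-K)\rho}\dd x\,.
\end{equation}
In particular, $k^{-1}\log H_k(t)\to\|\rho(t)\|_\infty$ for a.a.\ $t$ along any sequence $k\to\infty$. Moreover, by H\"older's inequality for the measure $c^{-1/2}{\rm d}x$ and by right-continuity, we have at all times
\begin{equation}\label{Hol}
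C^{-1}\le H_k\le C\,H_l^{k/l}\quad(2K\le k\le l)\,,\qquad H_{2k}H_{3k}\le C\,H_kH_{4k}\,.
\end{equation}
In the next three lemmas $J:=(t_0,t_0+\tau)$, where $[t_0,t_0+\tau]\subset I$.

\begin{lemma}\label{Lprod}
If $k\ge2K$ and $kF\tau\le1$, then
\begin{equation}\label{win}
\ee^{-1}H_k(t_0+\tau)\le H_k(t)\le\ee\,H_k(t_0)\qquad\mbox{for } t\in[t_0,t_0+\tau]\,.
\end{equation}
Furthermore, each of the pairs $(\eta_k,q_k)$, $(\eta_k^\flat,q_k^\flat)$, $(\eta_k^\sharp,q_k^\sharp)$, evaluated at $U$, satisfies the assumptions of Lemma \ref{Lcross} with $A\le CH_k(t_0)$.
\end{lemma}
\Proof Estimate \eqref{win} follows from \eqref{mon}. Define
$$
\mu:=kfE_k-\partial_tE_k-\partial_x(q_k+q_k^\flat)\,,\qquad \nu:=\partial_t\eta_k+\partial_xq_k\,.
$$
By \eqref{EI}, $\mu$ is a nonnegative measure, and integration over $J\times\T$ gives
$$
\mu(J\times\T)\le2H_k(t_0)+2kF\int_JH_k\dd t\le(2+2\ee)\,H_k(t_0)\,.
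$$
Applying \eqref{EI} to the convex entropies $2E_k\pm\eta_k$, we get $\pm(\nu-kf\eta_k)\le2\mu$. Thus $\nu$ is a measure, and $|\nu|(J\times\T)\le CH_k(t_0)$. This proves the claim for $(\eta_k,q_k)$. By \eqref{sym}, the balance laws of the other two pairs are obtained from this one by the changes of variable $x\mapsto\frac12-x$ and $x\mapsto x+\frac12$.\QED

\begin{lemma}\label{Lkey}
If $\kappa\ge\kappa_0$ and $4\kappa F\tau\le1$, then
\begin{equation}\label{key}
\int_J\int_\T\omega\,\ee^{5\kappa\rho}\dd x\dd t\le C\kappa^2H_\kappa(t_0)H_{4\kappa}(t_0)+C\tau H_{4\kappa}(t_0)\,.
\end{equation}
The constant $C$ does not depend on $\kappa$, $\tau$, $F$ or $U$.
\end{lemma}
\Proof Let $(k,l)$ be either $(\kappa,4\kappa)$ or $(2\kappa,3\kappa)$. We apply Lemma \ref{Lcross} first to $\eta_k$ and $\eta_l$, and then to $\eta_k$ and $\eta_l^\sharp$. Since $U(x+\frac12)=-U(x)$, the pairs $(\eta_l,q_l)$ and $(\eta_l^\sharp,q_l^\sharp)$ have the same means. The terms containing the means therefore cancel upon subtraction. With the help of Lemma \ref{Lprod} and \eqref{Hol} we obtain
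$$
\left|\int_J\int_\T\big([\eta_k,\eta_l]-[\eta_k,\eta_l^\sharp]\big)\right|\le C\,H_k(t_0)H_l(t_0)\le C\,H_\kappa(t_0)H_{4\kappa}(t_0)\,.
$$
By Lemma \ref{Lpos}(b), \eqref{Hk} and \eqref{win},
$$
\int_J\int_\T\big|[\eta_k,\eta_l^\sharp]\big|\le C\kappa^{-2}\tau H_{4\kappa}(t_0)\,.
$$
Consequently,
$$
\int_J\int_\T\big([\eta_\kappa,\eta_{4\kappa}]-6\,[\eta_{2\kappa},\eta_{3\kappa}]\big)\le C\,H_\kappa(t_0)H_{4\kappa}(t_0)+C\kappa^{-2}\tau H_{4\kappa}(t_0)\,.
$$
Estimate \eqref{key} now follows from \eqref{avg} and Lemma \ref{Lpos}(a).\QED

The weight $\omega$ in \eqref{key} is small at large strains. However, the crests of the waves running in opposite directions must cross, and where they cross the strain is moderate. The larger the amplitude, the faster the waves and the more frequent the crossings. The next lemma makes this precise in terms of
$$
\Pi(t):=H_{\kappa_0}(t)\,H_{4\kappa_0}(t)\,.
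$$

\begin{lemma}\label{Lhalf}
For every $\tau\in(0,1]$ there is $\Pi_*$, depending only on $\sigma$ and $\tau$, such that, if $4\kappa_0F\tau\le1$,
$$
\Pi(t_0+\tau)\le\max\big\{\tfrac12\Pi(t_0),\,\Pi_*\big\}\,.
$$
\end{lemma}
\Proof Write $\kappa:=\kappa_0$, $l:=4\kappa$ and $H:=H_l(t_0)=\ee^{lX}$. Suppose that $\Pi(t_0+\tau)>\frac12\Pi(t_0)$. By \eqref{win} and \eqref{Hol}, $\Pi(t_0+\tau)\le CH^{5/4}$. It is thus enough to bound $X$ from above in terms of $\sigma$ and $\tau$, and we may assume $X\ge1$. From our supposition and \eqref{win} we get
\begin{equation}\label{low}
H_k(t)\ge\frac{H_k(t_0)}{2\,\ee^2}\qquad\mbox{for } t\in J\,,\ \ k=\kappa,\,l\,.
\end{equation}
Moreover, \eqref{key} and \eqref{Hol} give
\begin{equation}\label{key0}
\int_J\int_\T\omega\,\ee^{5\kappa\rho}\le C\,\Pi(t_0)\le C\,\ee^{\kappa X}H\,.
\end{equation}

\noindent{\em First estimate: the flux.} We apply Lemma \ref{Lcross} to $\eta_\kappa$ and $\eta_l^\flat$. The means of the two pairs are $(H_\kappa,-\Phi_\kappa)$ and $(H_l,\Phi_l)$. Hence, by Lemma \ref{Lprod}, Lemma \ref{Lpos}(c) and \eqref{key0},
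$$
\int_J\big(H_\kappa\Phi_l+H_l\Phi_\kappa\big)\dd t\le\int_J\int_\T[\eta_\kappa,\eta_l^\flat]+C\,\Pi(t_0)\le C\,\Pi(t_0)\,.
$$
In view of \eqref{low}, this implies
\begin{equation}\label{flux}
\int_J\int_\T|q_l|=\int_J\Phi_l\dd t\le CH\,.
\end{equation}

\noindent{\em Second estimate: the displacement multiplier.} We apply Lemma \ref{Lcross} to $(\eta_l,q_l)$ and $(v,-u)$. The latter pair has zero divergence by \eqref{S}, and zero means by \eqref{sym}. Therefore
$$
\int_J\int_\T u\,\eta_l\le\int_J\int_\T|v|\,|q_l|+CH\,\|v\|_{L^\infty(J;L^1)}\,.
$$
By \eqref{cb} and \eqref{size}, $|s|\,\eta_l\le c\,|v|\,\eta_l\le C|v|\,|q_l|$. Since $w=u+s$, we infer
\begin{equation}\label{har}
\int_J\int_\T w\,\eta_l\le C\int_J\int_\T|v|\,|q_l|+CH\,\|v\|_{L^\infty(J;L^1)}\,.
\end{equation}
Wherever $w<X$ we have $(X-w)\,\eta_l\le C(X-w)\,\ee^{lw}\le C\ee^{lX}$. Thus, by \eqref{low},
\begin{equation}\label{lhs}
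\int_\T w\,\eta_l\dd x\ge XH_l(t)-CH\ge\Big(\frac X{2\,\ee^2}-C\Big)H\qquad\mbox{for a.a. } t\in J\,.
\end{equation}
To bound the right-hand side of \eqref{har}, let $V:=g^{-1}(2X)$. Where $\rho\le2X$ we have $|v|\le V$. Where $\rho>2X$ we use the fact that, by \eqref{cb}, $|v|$, $c$ and $1/\omega$ grow at most polynomially in $\rho$. This gives there
$$
|v|\,|q_l|\le C\,\omega\,\ee^{9\kappa\rho/2}\le C\,\ee^{-\kappa X}\omega\,\ee^{5\kappa\rho}\,,\qquad
|v|\le C\,c^{-1/2}\ee^{l\rho/2}\le C\,\ee^{-lX}c^{-1/2}\ee^{l\rho}\,.
$$
From \eqref{flux}, \eqref{key0}, \eqref{Hk} and \eqref{win} we then deduce
$$
\int_J\int_\T|v|\,|q_l|\le C(V+1)H\,,\qquad\|v\|_{L^\infty(J;L^1)}\le V+C\,.
$$
Inserting these bounds and \eqref{lhs} in \eqref{har}, and dividing by $H$, we arrive at
$$
\tau X\le C\big(1+g^{-1}(2X)\big)\,.
$$
By the last relation in \eqref{cb}, this bounds $X$ in terms of $\sigma$ and $\tau$.\QED

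\subsection{Pointwise Bounds and Absence of Resonance}
Since \eqref{key} holds for all large $\kappa$, it can be iterated.

\begin{lemma}\label{Lmos}
Let $U$ be an entropy solution in $I$. Let $l\ge4\kappa_0$, $2lF\tau\le1$ and $[t_0,t_0+6\tau)\subset I$. Then
\begin{equation}\label{step}
H_{\frac54l-1}(t_0+\tau)\le C\,\frac{l^2}\tau\,H_l(t_0)^{5/4}+C\,H_l(t_0)\,,
\end{equation}
and
\begin{equation}\label{sup}
\rho(U)\le\frac Cl\,\log\Big(2+H_l(t_0)+\frac{l^2}\tau\Big)\qquad\mbox{a.e. in }(t_0+5\tau,t_0+6\tau)\times\T\,.
\end{equation}
\end{lemma}
\Proof Put $\kappa:=l/4$ and $l':=5\kappa-1$. Since $\ee^{-\rho}\le\omega$, we have $c^{-1/2}\ee^{l'\rho}\le C\omega\,\ee^{5\kappa\rho}$. Also, $l'F\tau\le1$. By \eqref{Hk} and \eqref{win}, the left-hand side of \eqref{key} is then at least $C^{-1}\tau H_{l'}(t_0+\tau)$. Since $H_\kappa\le CH_l^{1/4}$, we obtain \eqref{step}.

For $j\ge0$ we now define
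$$
l_j:=4+(\tfrac54)^j(l-4)\,,\qquad\tau_j:=(\tfrac45)^j\tau\,,\qquad t_{j+1}:=t_j+\tau_j\,,\qquad Y_j:=\log H_{l_j}(t_j)\,.
$$
Then $l_{j+1}=\frac54l_j-1$, $l_j\tau_j\le l\tau$, $l_j^2/\tau_j\le2^jl^2/\tau$, and $t_j\uparrow t_0+5\tau$. We apply the inequality just proved on the interval $[t_j,t_{j+1}]$, and recall that $H_{l_j}\ge C^{-1}$. This gives
$$
Y_{j+1}\le\tfrac54Y_j+\log\big(C\,2^j(1+l^2/\tau)\big)\,.
$$
Multiplying by $(\frac45)^{j+1}$ and summing, we find
$$
(\tfrac45)^jY_j\le\Lambda:=C\log\big(2+H_l(t_0)+l^2/\tau\big)\qquad\mbox{for all } j\,.
$$
For $t\in(t_0+5\tau,t_0+6\tau)$, property \eqref{mon} yields $l_j^{-1}\log H_{l_j}(t)\le F(t-t_j)+Y_j/l_j$. Letting $j\to\infty$, we conclude that
$$
\|\rho(t)\|_\infty\le F\tau+\frac\Lambda{l-4}
$$
for a.a.\ such $t$. Since $F\tau\le1/(2l)$ and $l\ge8$, this proves \eqref{sup}.\QED

\noindent{\em Proof of Theorem \ref{T2}.} Let $M$ be the supremum of $\rho(U)$ over $(1,2)\times\T$, and let $\tau:=\min\{1,(8\kappa_0F)^{-1}\}$. By \eqref{Hk} and \eqref{mon}, $\Pi\le C\ee^{5\kappa_0M}$ on $[1,1+\tau]$. Repeated use of Lemma \ref{Lhalf} shows that $\Pi(t)\le\Pi_*$ for all $t\ge t'$, where $t'$ depends only on $\sigma$, $F$ and $M$. By \eqref{Hol}, $H_{4\kappa_0}\le C\Pi_*$ at these times. Applying \eqref{sup} with $l=4\kappa_0$ and arbitrary $t_0\ge t'$, we obtain
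\begin{equation}\label{R1}
\rho(U)\le R_1(F)\qquad\mbox{a.e. for } t>t'+5\,,
\end{equation}
with $R_1(F)$ depending only on $\sigma$ and $F$.

It remains to improve this bound when $F\le1$. In that case $|f|\le1$, and so $\rho(U)\le R_1(1)$ after some time $t''$. Let $\delta\in(0,1)$ be a constant to be chosen, and set
$$
l:=\delta F^{-1/3}\,,\qquad\tau:=\frac1{2lF}\,,\qquad Z:=H_{5l/4}\,,
$$
so that $l^2/\tau=2\delta^3$. Suppose first that $l\ge4\kappa_0$. For $t\ge t''$ we have $Z\le CH_{\frac54l-1}$, because $\rho\le R_1(1)$. Also, $H_l\le CZ^{4/5}$ by \eqref{Hol}. Thus \eqref{step} and Young's inequality give
$$
Z(t+\tau)\le C\delta^3Z(t)+CZ(t)^{4/5}\le\tfrac12Z(t)+C\,,\qquad t\ge t''\,,
$$
once $\delta$ is fixed small enough in terms of $\sigma$. Since $Z\le C\ee^{5lR_1(1)/4}$ for $t\ge t''$, it follows that $Z\le C$, and hence $H_l\le C$, after a further time depending only on $\sigma$ and $F$. From \eqref{sup} we then obtain, eventually,
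$$
\rho(U)\le C/l\le CF^{1/3}\,.
$$
If instead $l<4\kappa_0$, then $F>(\delta/4\kappa_0)^3$, and $R_1(1)\le CF^{1/3}$ holds trivially.\QED

\subsection{Approximate Solutions with Artificial Viscosity}
From now on $f$ is $T$-periodic. Mollifying it with a kernel that is even in $x$, we obtain smooth $T$-periodic loads $f^\varepsilon$ with the same symmetries, such that $|f^\varepsilon|\le F$ and $f^\varepsilon\to f$ in $L^1((0,T)\times\T)$. For $\varepsilon>0$ we consider
\begin{equation}\label{V}
v_t-u_x=\varepsilon v_{xx}\,,\qquad u_t-\sigma(v)_x=\varepsilon u_{xx}+f^\varepsilon\,,\qquad x\in\T\,.
\end{equation}
Smooth solutions satisfy, for every entropy pair,
\begin{equation}\label{VE}
\partial_t\eta+\partial_xq=\varepsilon\,\partial_x^2\eta-\varepsilon\,D^2\eta(U_x,U_x)+f^\varepsilon\eta_u\,.
\end{equation}
Given $M>0$, let $p_M$ be the Minkowski functional of the convex set $\{\rho\le M\}\subset\R^2$, and let
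$$
r_M(U):=U/\max\{1,p_M(U)\}
$$
be the radial retraction onto this set. It is continuous and commutes with changes of sign of $u$ and of $v$.

\begin{proposition}\label{Pfix}
For all $M,\varepsilon>0$, system \eqref{V} has a symmetric solution $U^\varepsilon\in C([0,T]\times\T)$, smooth for $t>0$, such that
\begin{equation}\label{fix}
U^\varepsilon(0,x)=r_M\big(U^\varepsilon(T,x)\big)\,,\qquad \rho(U^\varepsilon)\le M+FT\,,\qquad\varepsilon\int_0^T\!\!\int_\T|U_x^\varepsilon|^2\le C_M\,,
\end{equation}
with $C_M$ independent of $\varepsilon$. Moreover, let $H_k^\varepsilon(t):=\int_\T\eta_k(U^\varepsilon)\dd x$ be extended periodically from $[0,T)$ to $\R$. Then $\ee^{-kFt}H_k^\varepsilon(t)$ is nonincreasing on $\R$ for every $k\ge2K$.
\end{proposition}
\Proof The set
$$
\mathcal K:=\{U_0\in C(\T;\R^2):\ U_0\mbox{ symmetric},\ \rho(U_0)\le M\}
$$
is closed, bounded and convex. For $U_0\in\mathcal K$, the usual contraction argument on Duhamel's formula provides a unique local solution to \eqref{V}. It is smooth for $t>0$ and can be continued as long as it stays bounded. By uniqueness it is symmetric.

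Integrating \eqref{VE} with $\eta=E_k$ shows that $\ee^{-kFt}\int_\T\eta_k(U)\dd x$ is nonincreasing. Letting $k\to\infty$ and using \eqref{Hk}, we get $\rho(U)\le M+Ft$, so the solution is global. By the standard estimates for the heat kernel, the map $U_0\mapsto U(T)$ is continuous in the maximum norm, and its range is bounded in $C^{1/2}(\T)$. Hence $U_0\mapsto r_M(U(T))$ is a continuous map of $\mathcal K$ into a compact subset of $\mathcal K$. By Schauder's theorem it has a fixed point, and we call $U^\varepsilon$ the corresponding solution.

The last bound in \eqref{fix} follows from \eqref{VE} with $\eta=\frac12u^2+\int_0^v\sigma$. Finally, $\langle\eta_k\rangle=\frac12\langle E_k\rangle$ is convex and even, so that $\langle\eta_k\rangle(r_M(U))\le\langle\eta_k\rangle(U)$. By \eqref{avg}, the jumps of $H_k^\varepsilon$ at the multiples of $T$ are therefore nonpositive.\QED

\subsection{Periodic Solutions of the Inviscid Problem}
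We can now prove Theorem \ref{T1}. Estimate \eqref{main} follows from Theorem \ref{T2} and periodicity, so only existence has to be shown. Fix an integer $n\ge8$ so large that
$$
\tau:=T/n\le\min\{1,(8\kappa_0F)^{-1}\}\,,
$$
and let $\Pi_*$ be the corresponding constant of Lemma \ref{Lhalf}. For the moment $M>0$ is arbitrary.

\medskip
\noindent{\bf The inviscid limit.} By \eqref{fix}, the first term on the right-hand side of \eqref{VE} tends to zero in $H^{-1}$, and the other two are bounded in $L^1$. By Lemma \ref{Ldi}, $U^\varepsilon\to U$ boundedly a.e.\ in $(0,T)\times\T$ along a sequence $\varepsilon\to0$. Passing to the limit in \eqref{VE}, we see that $U$ is an entropy solution in $(0,T)$. We extend $U$ periodically in time. By Proposition \ref{Pfix}, its moments satisfy \eqref{mon} on the whole of $\R$.

\medskip
\noindent{\bf A bound independent of $M$.} Let $t_j:=(j+\frac12)\tau$. Lemma \ref{Lhalf}, applied in $(0,T)$, gives
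$$
\Pi(t_j)\le\max\{2^{-j}\Pi(t_0),\,\Pi_*\}\,,\qquad j=0,\dots,n-1\,.
$$
By \eqref{mon}, over a time $\tau$ the function $\Pi$ can grow at most by the factor $\ee^{5\kappa_0F\tau}\le\ee^{5/8}<2$. Since $t_n=t_0+T$, we obtain
$$
\Pi(t_0)=\Pi(t_n)\le2\,\Pi(t_{n-1})\le\max\{2^{2-n}\Pi(t_0),\,2\Pi_*\}\,.
$$
Hence $\Pi(t_0)\le2\Pi_*$, and consequently $\Pi\le4\Pi_*$ at all times. We now use \eqref{sup}, with $l=4\kappa_0$ and initial time $T-6\tau$, to deduce
\begin{equation}\label{R0}
\rho(U)\le R_0\qquad\mbox{a.e. in }(T-\tau,T)\times\T\,.
\end{equation}
Here $R_0$ depends only on $\sigma$ and $\tau$, and {\em not} on $M$. We are thus free to choose
$$
M:=R_0+F\tau+1\,.
$$

\noindent{\bf Removal of the truncation.} Pick $t'\in(T-\tau,T)$ such that $U^\varepsilon(t')\to U(t')$ and $\rho(U(t'))\le R_0$ a.e.\ in $\T$. Let
$$
S^\varepsilon:=\{x\in\T:\ \rho(U^\varepsilon(T,x))>M\}\,.
$$
By \eqref{Hk} and Proposition \ref{Pfix}, for every $k\ge2K$,
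$$
C^{-1}\ee^{(k-K)M}|S^\varepsilon|\le\int_\T\eta_k(U^\varepsilon(T))\dd x\le\ee^{kF\tau}H_k^\varepsilon(t')\,.
$$
As $\varepsilon\to0$, the right-hand side converges to a number not exceeding $C\ee^{k(R_0+F\tau)}=C\ee^{k(M-1)}$. It follows that
$$
\limsup_{\varepsilon\to0}|S^\varepsilon|\le C\,\ee^{KM-k}\,.
$$
Since $k$ is arbitrary, $|S^\varepsilon|\to0$. By \eqref{fix}, $U^\varepsilon(0)$ and $U^\varepsilon(T)$ are uniformly bounded and coincide outside $S^\varepsilon$. Therefore
\begin{equation}\label{jump}
\|U^\varepsilon(T)-U^\varepsilon(0)\|_{L^1(\T)}\to0\,.
\end{equation}

Finally, let $(\eta,q)$ be an entropy pair with $\eta$ convex, and let $\varphi\ge0$ be smooth and $T$-periodic in time. From \eqref{VE} we get
$$
\int_0^T\!\!\int_\T\Big(\eta(U^\varepsilon)(\varphi_t+\varepsilon\varphi_{xx})+q(U^\varepsilon)\varphi_x+f^\varepsilon\eta_u(U^\varepsilon)\varphi\Big)
\ge\int_\T\big(\eta(U^\varepsilon(T))-\eta(U^\varepsilon(0))\big)\varphi(0,x)\dd x\,.
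$$
By \eqref{jump} the right-hand side tends to zero, and so
$$
\int_0^T\!\!\int_\T\big(\eta(U)\varphi_t+q(U)\varphi_x+f\eta_u(U)\varphi\big)\ge0\,.
$$
Applying this to the periodization of an arbitrary nonnegative test function with compact support, we obtain \eqref{EI} in $\mathcal D'(\R\times\T)$. Thus $U$ is a $T$-periodic entropy solution, and the proof of Theorem \ref{T1} is complete.\QED

\end{document}
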